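\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\vspace{-1cm}\bf A short proof of the optimal Sobolev regularity of $\bar\partial$ on the Hartogs triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pan and Zhang that $\bar\partial$ has a solution operator on the Hartogs triangle which preserves $W^{k,p}$, for $k\ge1$ and $p>4$. In logarithmic coordinates, the problem reduces to convolution with one integrable kernel on a cylinder. The same argument covers $1<p\le4$.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{2020 Mathematics Subject Classification. Primary 32W05; Secondary 46E35.\\
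Key words and phrases. Hartogs triangle, $\bar\partial$ equation, Sobolev estimates, logarithmic coordinates.}

\section{Introduction}

The Hartogs triangle
$$\mathbb H=\{(z_1,z_2)\in\mathbb C^2:|z_1|<|z_2|<1\}$$
is pseudoconvex, but at the origin its boundary has a conical singularity and is not a graph. Chaumat and Chollet \cite{CC} found $\bar\partial$-closed forms, smooth on $\overline{\mathbb H}$, for which no solution is smooth on $\overline{\mathbb H}$. Each H\"older class is nevertheless preserved by a suitable solution operator \cite{CC,MM}. Weighted $L^2$-Sobolev estimates are due to Chakrabarti and Shaw \cite{CS}. Estimates in $L^p$ were proved by Zhang \cite{Zh} for $p\ge4$, and by Khanh and Nguyen \cite{KN} for all $1<p<\infty$. Pan and Zhang \cite{PZ} obtained $W^{k,p}$ estimates for $k\ge1$ and $p>4$, and left the range $p\le4$ open.

Our purpose is to give a simpler proof of their theorem. It turns out that the restriction on $p$ can be removed as well.

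\begin{theorem}\label{main}
Let $k\in\mathbb Z^+$ and $1<p<\infty$. There is a linear operator $\mathcal T_k$ which sends every $\bar\partial$-closed $(0,1)$ form $\mathbf f\in W^{k,p}(\mathbb H)$ to a solution of $\bar\partial u=\mathbf f$ on $\mathbb H$ with
$$\|\mathcal T_k\mathbf f\|_{W^{k,p}(\mathbb H)}\le C(k,p)\,\|\mathbf f\|_{W^{k,p}(\mathbb H)}.$$
For each $k$, a single operator works for all $p>2$.
\end{theorem}

The case $p>4$ is \cite[Theorem 1.1]{PZ}. To our knowledge the case $p\le4$ is new. For $p=2$ it answers, for $(0,1)$ forms and positive integer orders, a question of Burchard, Flynn, Lu and Shaw \cite[Section 5]{BFLS}. The exponent $p$ of the solution cannot be improved (Example \ref{ex}).

As in \cite{MM,PZ}, we subtract a Taylor polynomial from the datum and pass to a product domain. The proof in \cite{PZ} then extends the datum from the punctured bidisc to the bidisc and solves there. The solution need not vanish at the puncture, so it has to be truncated in turn and estimated again. We send the puncture to infinity instead. Let $\triangle$ be the unit disc and let $Z=\{\re\zeta<0\}/2\pi i\mathbb Z$ be a half-cylinder. Then
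\begin{equation}\label{psi}
\psi:\Omega:=\triangle\times Z\to\mathbb H,\qquad \psi(w_1,w_2)=(w_1e^{w_2},e^{w_2})
\end{equation}
is a biholomorphism. Vanishing at the origin of $\mathbb H$ becomes exponential decay on $\Omega$, and convolution with a suitable kernel preserves such decay by Young's inequality. Write $W^{k,p}_\gamma(\Omega)$ for the functions whose derivatives up to order $k$ lie in $e^{\gamma\re w_2}L^p(\Omega)$.

\begin{theorem}\label{prod}
Let $k\in\mathbb Z^+$ and $m\in\mathbb Z$. There is a linear operator $T$, depending only on $k$ and $m$, with the following property. If $1<p<\infty$, $m-1<\gamma<m$, and $\mathbf g\in W^{k,p}_\gamma(\Omega)$ is a $\bar\partial$-closed $(0,1)$ form, then $\bar\partial T\mathbf g=\mathbf g$ and
$$\|T\mathbf g\|_{W^{k,p}_\gamma(\Omega)}\le C(k,p,\gamma)\,\|\mathbf g\|_{W^{k,p}_\gamma(\Omega)}.$$
\end{theorem}

On $\mathbb H$ the corresponding norm is
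\begin{equation}\label{N}
N_\gamma(h):=\sum_{l=0}^k\big\||z|^{\,l-\gamma-\frac4p}\,\nabla^lh\big\|_{L^p(\mathbb H)}.
\end{equation}
Pulling back a $(0,1)$ form by $\psi$ produces a factor $e^{\bar w_2}$, so the solution gains a full power of $|z|$ over the datum.

\begin{cor}\label{cor}
With $k,m,p,\gamma$ as in Theorem \ref{prod}, there is a linear operator $\mathcal S$, depending only on $k$ and $m$, such that
$$\bar\partial\mathcal S\mathbf f=\mathbf f,\qquad N_\gamma(\mathcal S\mathbf f)\le C(k,p,\gamma)\,N_{\gamma-1}(\mathbf f)$$
for every $\bar\partial$-closed $(0,1)$ form $\mathbf f$ on $\mathbb H$ with $N_{\gamma-1}(\mathbf f)<\infty$.
\end{cor}

Because of this gain, when $p>4$ the truncated datum only has to vanish to order $k-1$, and Taylor's formula for $C^{k-1}$ functions provides that. Thus the second truncation of \cite{PZ} is not needed. Neither are the Muckenhoupt weights, boundary Cauchy integrals, Hardy inequality and extension theorems for uniform domains used there. We rely only on the three textbook facts stated in Section \ref{spaces}.

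Several ingredients come from earlier work. Logarithmic coordinates and exponential weights at a conical point are Kondrat'ev's method \cite{Ko}. In the variables $x=e^\zeta$, $y=e^\eta$, our kernel $K(\zeta-\eta)$ corresponds to the modified Cauchy kernel $x^my^{-m}(x-y)^{-1}$, which occurs in \cite[Section 4.2]{PZ}. For $L^p$ estimates, Khanh and Nguyen \cite{KN} likewise choose an integer power of $z_2$ according to $p$ and perturb the weight to avoid exceptional values. The solution formula \eqref{key} is the one used with Cauchy transforms in \cite{CM,FP}, a variant of that in \cite{NW}. For Sobolev estimates on bounded product domains see \cite{JY,YZ}. Extending the data before integrating is a device of Lieb and Range \cite{LR}.

Section 2 fixes notation and treats one complex variable. Theorem \ref{prod} and Corollary \ref{cor} are proved in Section 3. Theorem \ref{main} is proved in Section 4, first for $p>4$ and then for the remaining exponents.

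\section{Notation and preliminaries}

\subsection{Weighted Sobolev spaces}\label{spaces}

Throughout, $k\in\mathbb Z^+$ and $1<p<\infty$. Derivatives are weak derivatives, and $\nabla^lh$ collects all those of order $l$. The symbols $\nabla_i$ and $\bar\partial_i$ refer to the $i$-th complex variable. Norms of forms are taken coefficientwise. Constants implicit in $\lesssim$ and $\approx$ depend only on $k$, $p$ and $\gamma$.

Let $X=\mathbb C/2\pi i\mathbb Z$. We regard both $\triangle$ and $Z$ as domains in $X$, each bounded by one circle. Put $t=\re\zeta$ on $X$ and $t=\re w_2$ on $\Omega$. For $U=X,\triangle,Z$ or $\Omega$, the space $W^{j,p}_\gamma(U)$ is defined by the norm
$$\|h\|_{W^{j,p}_\gamma(U)}=\Big(\sum_{l=0}^j\int_U|e^{-\gamma t}\nabla^lh|^p\,dV\Big)^{1/p},$$
and $L^p_\gamma=W^{0,p}_\gamma$. On $\triangle$ the weight is comparable to $1$. We use the following standard facts.

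\medskip
\noindent(A) \emph{Calder\'on--Zygmund inequality} \cite[Chapter 4]{AIM}. If $v\in L^p(\mathbb C)$ has compact support and $\bar\partial v\in L^p(\mathbb C)$, then $v\in W^{1,p}(\mathbb C)$ and $\|\nabla v\|_{L^p}\lesssim\|\bar\partial v\|_{L^p}$.

\medskip
\noindent(B) \emph{Extension by reflection} \cite[Chapter 5]{AF}. For $D=\triangle$ or $Z$, higher order reflection across the circle $bD$, followed by a cutoff, gives a linear extension operator $E_D$ which depends only on $k$ and is bounded from $W^{j,p}(D)$ to $W^{j,p}(X)$ for $0\le j\le k$. The reflection involves only a compact collar of $bD$, so $E_D$ is also bounded from $W^{j,p}_\gamma(D)$ to $W^{j,p}_\gamma(X)$.

\medskip
\noindent(C) \emph{Sobolev embedding} \cite[Theorem 4.12]{AF}. Let $U\subset\mathbb R^4$ be a bounded domain and $j\ge1$. If $U$ is convex, then $W^{j,p}(U)$ embeds in $C^{d,\lambda}(\overline U)$ for integers $d\ge0$ and $0<\lambda<1$ with $d+\lambda<j-\frac4p$. If $U$ satisfies the cone condition, then $W^{j,p}(U)$ embeds in $L^q(U)$ for $p\le q<\infty$ with $\frac1q>\frac1p-\frac j4$.

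\subsection{Weighted Sobolev estimates in one variable}

\begin{lem}\label{one}
Let $m\in\mathbb Z$ and $D=\triangle$ or $Z$. There is a linear operator $T_D$, depending only on $k$, $m$ and $D$, such that for $m-1<\gamma<m$, $0\le j\le k$ and $h\in W^{j,p}_\gamma(D)$,
$$\bar\partial T_Dh=h,\qquad \|T_Dh\|_{W^{j+1,p}_\gamma(D)}\lesssim\|h\|_{W^{j,p}_\gamma(D)}.$$
\end{lem}

\begin{proof}
The function
$$K(\zeta)=\frac{e^{m\zeta}}{\pi(e^\zeta-1)}$$
is meromorphic on $X$. Its only pole is a simple one at $0$ with residue $1/\pi$, so $\bar\partial K=\delta_0$. Moreover $e^{-\gamma t}K\in L^1(X)$, since this function is $O(e^{(m-1-\gamma)t})$ as $t\to+\infty$ and $O(e^{(m-\gamma)t})$ as $t\to-\infty$.

For $g\in L^p_\gamma(X)$ put $v=K*g$. Since $e^{-\gamma t}v=(e^{-\gamma t}K)*(e^{-\gamma t}g)$, Young's inequality gives $\|v\|_{L^p_\gamma}\lesssim\|g\|_{L^p_\gamma}$. The identity $\bar\partial v=g$ holds for $g\in C_c^\infty(X)$, and hence for all $g$ by density. By (A) and a finite partition of unity,
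$$\int_{|t-n|<1}|\nabla v|^p\,dV\lesssim\int_{|t-n|<2}(|g|^p+|v|^p)\,dV,\qquad n\in\mathbb Z,$$
with a constant independent of $n$ by translation invariance. Multiplying by $e^{-\gamma pn}$ and summing over $n$, we get $\|\nabla v\|_{L^p_\gamma}\lesssim\|g\|_{L^p_\gamma}$.

Convolution commutes with derivatives, so $g\mapsto K*g$ is bounded from $W^{j,p}_\gamma(X)$ to $W^{j+1,p}_\gamma(X)$. By (B), we may take $T_Dh=(K*E_Dh)|_D$.
\end{proof}

\subsection{The Hartogs triangle in logarithmic coordinates}

\begin{lem}\label{change}
For $\gamma\in\mathbb R$ and $h\in W^{k,p}_{loc}(\mathbb H)$, we have $\|h\circ\psi\|_{W^{k,p}_\gamma(\Omega)}\approx N_\gamma(h)$.
\end{lem}

\begin{proof}
With $z=\psi(w)$ we have $|z|\approx|z_2|=e^t$ and $dV_z=|z_2|^4dV_w$. The chain rule gives
\begin{align*}
\partial_{w_1}&=z_2\partial_{z_1},& \partial_{w_2}&=z_1\partial_{z_1}+z_2\partial_{z_2},\\
\partial_{z_1}&=e^{-w_2}\partial_{w_1},& \partial_{z_2}&=e^{-w_2}(\partial_{w_2}-w_1\partial_{w_1}),
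\end{align*}
and the conjugate identities. Iterating them, and using $|w_1|<1$, we obtain
$$\sum_{l=0}^k|\nabla_w^l(h\circ\psi)|\approx\sum_{l=0}^k|z|^l\,|\nabla_z^lh|$$
almost everywhere. Now multiply by $e^{-\gamma t}$ and take norms in $L^p(dV_w)$.
\end{proof}

\section{Weighted Sobolev estimates on the product domain}

\begin{proof}[Proof of Theorem \ref{prod}]
Write $\|\cdot\|_j$ for the norm of $W^{j,p}_\gamma(\Omega)$. Let $T_1$ be $T_\triangle$ acting in $w_1$, and let $T_2$ be $T_Z$ acting in $w_2$. By Lemma \ref{one} and Fubini's theorem, $T_i$ is bounded on $L^p_\gamma(\Omega)$ and $\bar\partial_iT_ih=h$. Being a bounded operator in one variable, $T_i$ commutes with integration against test functions of the other variable. It therefore commutes with derivatives in the other variable, whenever these lie in $L^p_\gamma(\Omega)$.

We claim that
\begin{equation}\label{slice}
\|T_ih\|_j+\|\nabla_iT_ih\|_j\lesssim\|h\|_j,\qquad 0\le j\le k,\quad i=1,2.
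\end{equation}
For $i=1$, the derivatives to be estimated are $\nabla_1^a\nabla_2^bT_1h=\nabla_1^aT_1(\nabla_2^bh)$ with $b\le j$ and $a\le j-b+1$. Apply Lemma \ref{one}, with $j-b$ in place of $j$, on almost every slice and integrate in $w_2$. The case $i=2$ is the same.

It follows from \eqref{slice} that $T_1T_2$ gains a derivative in every direction:
\begin{equation}\label{gain}
\begin{split}
\|T_1T_2h\|_k&\lesssim\|T_1T_2h\|_{k-1}+\|\nabla_1T_1T_2h\|_{k-1}+\|T_1\nabla_2T_2h\|_{k-1}\\
&\lesssim\|T_2h\|_{k-1}+\|\nabla_2T_2h\|_{k-1}\lesssim\|h\|_{k-1}.
\end{split}
\end{equation}
Given a $\bar\partial$-closed form $\mathbf g=g_1d\bar w_1+g_2d\bar w_2$, let $h=\bar\partial_1g_2=\bar\partial_2g_1$ and set
\begin{equation}\label{key}
T\mathbf g:=T_1g_1+T_2g_2-T_1T_2h.
\end{equation}
Then $\|T\mathbf g\|_k\lesssim\|\mathbf g\|_k$ by \eqref{slice} and \eqref{gain}, and
\begin{equation}\label{solves}
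\bar\partial_1T\mathbf g=g_1+T_2h-T_2h=g_1,\qquad \bar\partial_2T\mathbf g=T_1h+g_2-T_1h=g_2.
\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mathbf f=f_1d\bar z_1+f_2d\bar z_2$. Its pull-back
$$\psi^*\mathbf f=e^{\bar w_2}\Big((f_1\circ\psi)\,d\bar w_1+(\bar w_1\,f_1\circ\psi+f_2\circ\psi)\,d\bar w_2\Big)$$
is $\bar\partial$-closed on $\Omega$. The functions $e^{\bar w_2}$ and $\bar w_1e^{\bar w_2}$ are $O(e^t)$ together with all their derivatives, so Lemma \ref{change} gives $\|\psi^*\mathbf f\|_{W^{k,p}_\gamma(\Omega)}\lesssim N_{\gamma-1}(\mathbf f)$. Put $\mathcal S\mathbf f=(T\psi^*\mathbf f)\circ\psi^{-1}$. Since $\psi$ is biholomorphic, $\bar\partial\mathcal S\mathbf f=\mathbf f$. The estimate follows from Theorem \ref{prod} and Lemma \ref{change}.
\end{proof}

\section{Optimal Sobolev regularity on the Hartogs triangle}

In this section $\|\cdot\|$ is the norm of $W^{k,p}(\mathbb H)$. Since $\mathbb H$ is bounded, \eqref{N} shows that
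\begin{equation}\label{embed}
\|u\|\lesssim N_\gamma(u)\qquad\text{if }\ \gamma\ge k-\tfrac4p.
\end{equation}
It remains to make $N_{\gamma-1}(\mathbf f)$ finite by subtracting a polynomial.

\subsection{Truncating the data}

The triangle $\mathbb H$ is the union of the convex domains
$$G_a=\{z:|z_1|<\re(\bar az_2),\ |z_2|<1\},\qquad |a|=1.$$
They are rotations of one another, and each has $0$ in its closure.

Let $d$ be an integer with $0\le d<k-\frac4p$, and let $h\in W^{k,p}(\mathbb H)$. By (C),
\begin{equation}\label{Cd}
\|h\|_{C^d(\overline{G_a})}\lesssim\|h\|\qquad\text{uniformly in }a.
\end{equation}
So $h|_{G_a}$ has a Taylor polynomial of degree $d$ at $0$. This polynomial does not depend on $a$, because for $b\ne-a$ the set $G_a\cap G_b$ contains the points $(0,s(a+b))$, $0<s<\frac12$, which tend to $0$. We denote it by $\mathcal P_dh$, and we put $\mathcal P_d=0$ for $d<0$.

If $\mathbf f\in W^{k,p}(\mathbb H)$ is $\bar\partial$-closed, then so is $\mathcal P_d\mathbf f$, since $\bar\partial\mathcal P_d\mathbf f=\mathcal P_{d-1}\bar\partial\mathbf f=0$. Apply formula \eqref{key} to $\mathcal P_d\mathbf f$, with $T_i$ replaced by the antiderivative $\bar z_i^{\,n}\mapsto\bar z_i^{\,n+1}/(n+1)$ on polynomials. By the computation \eqref{solves}, the result is a polynomial $\mathcal Q_d\mathbf f$, linear in $\mathbf f$, with
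\begin{equation}\label{poly}
\bar\partial\mathcal Q_d\mathbf f=\mathcal P_d\mathbf f,\qquad\|\mathcal Q_d\mathbf f\|\lesssim\|\mathbf f\|.
\end{equation}
The estimate holds because \eqref{Cd} bounds the coefficients of $\mathcal P_d\mathbf f$.

\subsection{Proof of the main theorem for $p>4$}

\begin{proof}[Proof of Theorem \ref{main} for $p>4$]
Take $m=k$ and $\gamma=k-\frac4p$, so that $m-1<\gamma<m$. Put $\tilde{\mathbf f}=\mathbf f-\mathcal P_{k-2}\mathbf f$, which is $\bar\partial$-closed. Since $k-1<k-\frac4p$, the bound \eqref{Cd} holds with $d=k-1$. Taylor's formula in the convex sets $G_a$ then gives
$$|\nabla^l\tilde{\mathbf f}(z)|\lesssim|z|^{k-1-l}\,\|\mathbf f\|,\qquad z\in\mathbb H,\quad 0\le l\le k-1.$$
Together with $\nabla^k\tilde{\mathbf f}=\nabla^k\mathbf f$, this shows that
$$N_{\gamma-1}(\tilde{\mathbf f})=\sum_{l=0}^k\big\||z|^{l+1-k}\nabla^l\tilde{\mathbf f}\big\|_{L^p(\mathbb H)}\lesssim\|\mathbf f\|.$$
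Define
\begin{equation}\label{op}
\mathcal T_k\mathbf f:=\mathcal S(\mathbf f-\mathcal P_{m-2}\mathbf f)+\mathcal Q_{m-2}\mathbf f.
\end{equation}
By Corollary \ref{cor} and \eqref{poly}, $\bar\partial\mathcal T_k\mathbf f=\mathbf f$. Using also \eqref{embed},
$$\|\mathcal T_k\mathbf f\|\lesssim N_\gamma(\mathcal S\tilde{\mathbf f})+\|\mathbf f\|\lesssim N_{\gamma-1}(\tilde{\mathbf f})+\|\mathbf f\|\lesssim\|\mathbf f\|.$$
The operator \eqref{op} depends only on $k$ and $m$, hence not on $p$.
\end{proof}

This completes the proof of \cite[Theorem 1.1]{PZ}.

\subsection{The remaining exponents}

For $p\le4$, only the estimate of the truncated datum has to be changed.

\begin{lem}\label{taylor}
Let $d\in\mathbb Z$ and $d<\beta<\min(d+1,k-\frac4p)$. Then, for $h\in W^{k,p}(\mathbb H)$,
$$N_\beta(h-\mathcal P_dh)\le C(k,p,\beta)\,\|h\|.$$
\end{lem}

\begin{proof}
We estimate the $l$-th term of \eqref{N}, with constants allowed to depend on $\beta$.

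Suppose $l\le d$. Fix $\beta'$ with $\beta<\beta'<\min(d+1,k-\frac4p)$. By (C), $h\in C^{d,\beta'-d}(\overline{G_a})$ with norm $\lesssim\|h\|$, uniformly in $a$. Hence $|\nabla^l(h-\mathcal P_dh)(z)|\lesssim|z|^{\beta'-l}\|h\|$ on $\mathbb H$. This suffices, because $|z|^{\beta'-\beta-4/p}\in L^p(\mathbb H)$.

Suppose $l>d$. The term is then $\||z|^{-s}\nabla^lh\|_{L^p}$, where
$$s=\beta+\tfrac4p-l<\min\big(\tfrac4p,\,k-l\big).$$
If $s\le0$, the weight is bounded. Otherwise fix $\sigma$ with $s<\sigma<\min(\frac4p,k-l)$, and let $\frac1q=\frac1p-\frac\sigma4$. As a union of congruent bounded convex domains, $\mathbb H$ satisfies the cone condition. H\"older's inequality and (C) give
$$\big\||z|^{-s}\nabla^lh\big\|_{L^p}\le\big\||z|^{-s}\big\|_{L^{4/\sigma}}\,\|\nabla^lh\|_{L^q}\lesssim\|h\|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $1<p\le4$]
Choose $\gamma\notin\mathbb Z$ with $k-\frac4p<\gamma<k+1-\frac4p$, and let $m$ be the integer with $m-1<\gamma<m$. Lemma \ref{taylor}, with $\beta=\gamma-1$ and $d=m-2$, gives $N_{\gamma-1}(\mathbf f-\mathcal P_{m-2}\mathbf f)\lesssim\|\mathbf f\|$. As before, Corollary \ref{cor}, \eqref{embed} and \eqref{poly} show that \eqref{op} is a bounded solution operator. If $p>2$, then $k+1-\frac4p>k-1$, so $\gamma$ can be chosen in $(k-1,k)$. In that case $m=k$, and the operator is the one used for $p>4$.
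\end{proof}

We close with a variant of the Kerzman-type example in \cite[Section 4]{PZ}, which shows that Theorem \ref{main} is sharp for every $p$.

\begin{example}\label{ex}
Let $g$ be holomorphic on $\triangle$ with $g^{(k)}(\zeta)=(1-\zeta)^{-2/p}\big/\log\frac{4}{1-\zeta}$. Then $\mathbf f=g(z_2)\,d\bar z_1$ is a $\bar\partial$-closed form in $W^{k,p}(\mathbb H)$, and $\bar\partial u=\mathbf f$ has no solution in $W^{k,q}(\mathbb H)$ for any $q>p$.
\end{example}

\begin{proof}
Since $p>1$, we have $g^{(k)}\in L^p(\triangle)$. Hence $g\in W^{k,p}(\triangle)$ and $\mathbf f\in W^{k,p}(\mathbb H)$. If $\bar\partial u=\mathbf f$, then $u-\bar z_1g(z_2)$ is holomorphic, so
$$\int_{|z_1|<1/2}z_1\,u(z_1,z_2)\,dV_{z_1}=\frac{\pi}{32}\,g(z_2),\qquad \tfrac12<|z_2|<1.$$
Thus $u\in W^{k,q}(\mathbb H)$ would force $g^{(k)}$ to lie in $L^q$ on this annulus, which is false for $q>p$.
\end{proof}

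\end{document}
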